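\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{{\bf 1}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eqd}{\stackrel{\rm d}{=}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}[section]

\title{Decomposing Stable Processes\\ without Minimal Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Wang, Stoev and Roy that describes the independent symmetric $\alpha$-stable (S$\alpha$S) components of an S$\alpha$S process, $0<\alpha<2$. It consists of one Fourier computation in $\R^d$ and one separation argument. It applies to every index set and every $\sigma$-finite control measure, and it also covers max-stable processes.
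\end{abstract}

\section{Introduction}

Fix $0<\alpha<2$. A real random variable is called {\em symmetric $\alpha$-stable} (S$\alpha$S) when its characteristic function is $\theta\mapsto\exp(-\sigma^\alpha|\theta|^\alpha)$ for some $\sigma\ge0$. Given a set $T$, let $\calA$ be the space of finitely supported functions $a:T\to\R$, and write $\ip ax=\sum_t a_tx_t$. A process $X=\{X_t\}_{t\in T}$ is S$\alpha$S when $\ip aX$ is S$\alpha$S for every $a\in\calA$. Its finite-dimensional distributions are then encoded by its {\em exponent}
\[
\psi_X(a):=-\log\E\exp(i\ip aX),\qquad a\in\calA.
\]

We are concerned with identities in finite-dimensional distributions of the form
\begin{equation}\label{eq:dec}
\{X_t\}_{t\in T}\eqd\Big\{X^{(1)}_t+\cdots+X^{(n)}_t\Big\}_{t\in T},
\end{equation}
in which $X^{(1)},\dots,X^{(n)}$ are independent S$\alpha$S processes, the {\em components} of $X$. Particular decompositions of this kind organize the structure theory of stable processes; examples are those of Rosi\'nski~\cite{Ros95}, Pipiras and Taqqu~\cite{PT02} and Samorodnitsky~\cite{Sam05}. Wang, Stoev and Roy~\cite{WSR} determined all of them, and the purpose of this note is to prove their theorem more simply.

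Let $X$ have the spectral representation
\begin{equation}\label{eq:rep}
\{X_t\}_{t\in T}\eqd\Big\{\int_Sf_t(s)M_\alpha(\dd s)\Big\}_{t\in T},
\quad\mbox{that is,}\quad
\psi_X(a)=\int_S|\ip af|^\alpha\,\dd\mu .
\end{equation}
Here $(S,\calB_S,\mu)$ is a $\sigma$-finite measure space, $M_\alpha$ is an S$\alpha$S random measure with control measure $\mu$, and $F=\{f_t\}_{t\in T}\subset L^\alpha(S,\calB_S,\mu)$; see Samorodnitsky and Taqqu~\cite{ST}. As in~\cite{WSR}, the family $F$ has {\em full support}: a measurable set on which each $f_t$ vanishes almost everywhere is $\mu$-null. The {\em ratio $\sigma$-algebra} is
\[
\rho(F):=\sigma\{f_t/f_{t'}:\ t,t'\in T\},
\]
where ratios take values in $\R\cup\{\infty\}$, and $x/0:=\infty$ for every real $x$.

\begin{theorem}[Wang, Stoev and Roy~\cite{WSR}, Theorem 1.1]\label{thm:main}
Let $X$ be as in \eqref{eq:rep}, and let $X^{(1)},\dots,X^{(n)}$ be independent S$\alpha$S processes indexed by $T$.
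\begin{itemize}
\item[(i)] Relation \eqref{eq:dec} is equivalent to the existence of measurable functions $r_1,\dots,r_n:S\to[-1,1]$ satisfying
\begin{equation}\label{eq:Xk}
\{X^{(k)}_t\}_{t\in T}\eqd\Big\{\int_Sr_k(s)f_t(s)M_\alpha(\dd s)\Big\}_{t\in T},\qquad k=1,\dots,n,
\end{equation}
and
\begin{equation}\label{eq:sum}
\sum_{k=1}^n|r_k|^\alpha=1\qquad\mu\mbox{-almost everywhere.}
\end{equation}
\item[(ii)] Under \eqref{eq:dec}, there are non-negative $\rho(F)$-measurable $r_k$'s satisfying \eqref{eq:Xk}, and they are unique modulo $\mu$. Moreover, \eqref{eq:Xk} forces \eqref{eq:sum} whenever the $|r_k|$'s are $\rho(F)$-measurable.
\end{itemize}
\end{theorem}

In~\cite{WSR}, $T$ is a complete separable metric space and $S$ is a standard Lebesgue space. Neither assumption is needed here. The place of \eqref{eq:sum} in the statement is explained in Remark~\ref{rem:sum}.

The only earlier proof known to us is the original one. It treats {\em minimal} representations first, and then transports the result and the ratio $\sigma$-algebra to a general representation along a point map. It rests on the existence of minimal representations (Hardin~\cite{Har81,Har82}) and on the rigidity theorems of Rosi\'nski~\cite{Ros95,Ros06}. One could instead start from L\'evy measures on the path space $\R^T$ (Kabluchko and Stoev~\cite{KS16}, Rosi\'nski~\cite{Ros18}). One would then have to construct these measures, select scale-invariant versions of their densities, and express those versions through ratios.

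Our proof needs none of these constructions. We regard \eqref{eq:Xk} as a moment problem for the unknown function $w=|r_k|^\alpha$, with values in $[0,1]$. By convexity, this problem is solvable as soon as certain linear inequalities hold. Each inequality involves only finitely many $t$'s, so it can be checked in $\R^d$. The ratio $\sigma$-algebra comes for free, because the extremal $w$ in each inequality is the indicator of a set in $\rho(F)$. The one fact about stable laws that we quote is that an S$\alpha$S vector in $\R^d$ has a spectral measure.

Both ingredients are classical, and our contribution is to combine them. Lemma~\ref{lem:hom} below is a form of the uniqueness of the spectral measure (Kanter~\cite{Kan73}; see also Rudin~\cite{Rud76} and Hardin~\cite{Har81}). For $\alpha=1$ it is stated in terms of homogeneous functions by Molchanov, Schmutz and Stucki~\cite[Section 2]{MSS14}. We prove it by a variant of the usual uniqueness argument for the L\'evy--Khintchine formula (Sato~\cite[Theorem 8.1]{Sat99}). The separation argument in Proposition~\ref{prop:moment} is the familiar one from the Markov moment problem (Krein and Nudel'man~\cite{KN77}) and the theory of zonoids (Bolker~\cite{Bol69}).

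Section~\ref{sec:comp} records a by-product of the method and comments on the statement of the theorem. Section~\ref{sec:max} treats max-stable processes. Section~\ref{sec:proof}, which does not depend on these two sections, contains the whole proof of Theorem~\ref{thm:main}.

\section{A Criterion for S$\alpha$S Components}\label{sec:comp}

The inequalities behind the proof give a test for being a component. We write $y^+=\max(y,0)$.

\begin{corollary}
An S$\alpha$S process $Z=\{Z_t\}_{t\in T}$ is a component of $X$ if and only if
\[
\sum_{j=1}^mc_j\psi_Z(a_j)\le\int_S\Big(\sum_{j=1}^mc_j|\ip{a_j}f|^\alpha\Big)^+\dd\mu
\]
for all $m\in\mathbb N$, $c_j\in\R$ and $a_j\in\calA$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq:Xk}, since $|r_k|^\alpha y\le y^+$ for every real $y$. For sufficiency, apply Proposition~\ref{prop:moment} to $\psi_Z$, and use Theorem~\ref{thm:main}(i) with $r_1=w^{1/\alpha}$ and $r_2=(1-w)^{1/\alpha}$.
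\end{proof}

\begin{remark}\label{rem:sum}
In~\cite{WSR}, \eqref{eq:sum} is worded as a consequence of \eqref{eq:dec} and \eqref{eq:Xk}. The proof there assumes it in the `if' direction and establishes it for the functions constructed in the `only if' direction, which is how we have stated (i).

This reading is forced. Let $T$ be a single point, $S=[0,1]$ with Lebesgue measure, $f\equiv1$ and $n=2$. The choice $r_1=r_2=1$ shows that \eqref{eq:Xk} alone does not give \eqref{eq:dec}. The choice $r_1=r_2=\ind_{[0,1/2]}$ satisfies \eqref{eq:dec} and \eqref{eq:Xk}, but not \eqref{eq:sum}. If $F$ is minimal, meaning that $\rho(F)=\calB_S$ modulo $\mu$, then (ii) shows that \eqref{eq:sum} is necessary for every choice of the $r_k$'s.
\end{remark}

\begin{remark}
The value of $x/0$ must not record the sign of $x$. Take $S=T=\{1,2\}$ with counting measure, $f_1=(1,-1)$ and $f_2=(0,0)$. With signed infinities, $f_1/f_2$ would separate the two points of $S$. But $r=\ind_{\{1\}}$ and $r=\ind_{\{2\}}$ define the same component, so uniqueness would fail.
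\end{remark}

\section{Max-stable Components}\label{sec:max}

In this section $\alpha$ is any positive number. For non-negative $a\in\calA$, put $\|x\|_a=\max_ta_t|x_t|$. A non-negative process $Y=\{Y_t\}_{t\in T}$ is {\em $\alpha$-Fr\'echet} when, for each such $a$, there is a finite number $\psi_Y(a)\ge0$ with
\[
\Prob(\|Y\|_a\le y)=\exp(-\psi_Y(a)y^{-\alpha}),\qquad y>0.
\]
Non-negative functions $f_t\in L^\alpha(S,\calB_S,\mu)$ are {\em spectral functions} of $Y$ when $\psi_Y(a)=\int_S\|f\|_a^\alpha\,\dd\mu$ for all $a\ge 0$. The next result is Theorem 4.1 of~\cite{WSR}. It is deduced there from the S$\alpha$S case through the association of sum- and max-stable processes~\cite{WS10}, whereas our argument gives it directly.

\begin{theorem}
Let $Y$ be $\alpha$-Fr\'echet with spectral functions $F=\{f_t\}_{t\in T}$ of full support, and let $Y^{(1)},\dots,Y^{(n)}$ be independent $\alpha$-Fr\'echet processes. Then $Y\eqd Y^{(1)}\vee\cdots\vee Y^{(n)}$ if and only if each $Y^{(k)}$ has spectral functions $\{r_kf_t\}_{t\in T}$, where the $r_k:S\to[0,1]$ are measurable and $\sum_kr_k^\alpha=1$ almost everywhere. The $r_k$'s may be taken $\rho(F)$-measurable, and are then unique modulo $\mu$.
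\end{theorem}

\begin{proof}
The decomposition says that $\psi_Y=\sum_k\psi_{Y^{(k)}}$. Follow Section~\ref{sec:proof} with $\|x\|_a$, $a\ge0$, in place of $|\ip ax|$. The analogue of \eqref{eq:spectral} holds with $\Gamma_k$ on the non-negative part of the sphere (Resnick~\cite[Proposition 5.11]{Res87}, after standardizing the non-zero marginals). Only Lemma~\ref{lem:hom} needs a new proof, and only for $g$ with values in $\R_+^d$.

Define $\nu$ as in that lemma, but with $u>0$ only, so that $\nu\{H>1\}=\alpha^{-1}\int H(g)\,\dd m$. The set $U_a=\{x\in\R_+^d:\|x\|_a>1\}$ has $\nu(U_a)=\psi(a)/\alpha$. Since $U_a\cup U_b=U_{a\vee b}$, we get $\nu(U_b\setminus U_a)=(\psi(a\vee b)-\psi(a))/\alpha$. As $a$ varies, this gives the distribution function of the finite measure $\nu(\,\cdot\cap U_b)$. Countably many $U_b$'s cover $\R_+^d\setminus\{0\}$, so $\psi$ determines $\nu\{H>1\}$.
\end{proof}

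\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $\psi_k=\psi_{X^{(k)}}$. By independence, \eqref{eq:dec} means that $\psi_X=\psi_1+\cdots+\psi_n$, while \eqref{eq:Xk} means that
\begin{equation}\label{eq:moment}
\psi_k(a)=\int_S|r_k|^\alpha\,|\ip af|^\alpha\,\dd\mu,\qquad a\in\calA,\ k=1,\dots,n.
\end{equation}
For each finite $I\subset T$, the S$\alpha$S vector $(X^{(k)}_t)_{t\in I}$ has a spectral measure~\cite[Theorems 2.1.5 and 2.4.3]{ST}. This is a finite measure $\Gamma_k$ on the unit sphere of $\R^I$ such that
\begin{equation}\label{eq:spectral}
\psi_k(a)=\int|\ip ax|^\alpha\,\Gamma_k(\dd x),\qquad a\in\R^I.
\end{equation}

Put $f_I=(f_t)_{t\in I}$. Let $\calC$ be the algebra of sets $\{f_I\in C\}$, where $I\subset T$ is finite and $C\subset\R^I$ is a Borel set with $uC=C$ for all $u\ne0$. Then
\begin{equation}\label{eq:cones}
\rho(F)=\sigma(\calC).
\end{equation}
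Indeed, each generator $\{f_t/f_{t'}\in B\}$ of $\rho(F)$ lies in $\calC$. Conversely, the sets $\{f_t\neq0\}=\{f_t/f_t=1\}$, $t\in I$, lie in $\rho(F)$. On the $t$-th of them, $f_I\in C$ is equivalent to $f_I/f_t\in C$, and outside their union $f_I=0$. Hence $\{f_I\in C\}\in\rho(F)$.

The first lemma is the Fourier computation.

\begin{lemma}\label{lem:hom}
Let $m$ be a $\sigma$-finite measure on a space $E$, and let $g:E\to\R^d$ have coordinates in $L^\alpha(m)$. Let $H:\R^d\to[0,\infty)$ be a Borel function with $H(ux)=|u|^\alpha H(x)$ for all $u\neq0$ and all $x$. Then $\int H(g)\,\dd m$ depends on $(E,m,g)$ only through the function
\[
\psi(a)=\int|\ip ag|^\alpha\,\dd m,\qquad a\in\R^d.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the image of the measure $m(\dd e)\,|u|^{-1-\alpha}\dd u$ on $E\times(\R\setminus\{0\})$ under the map $(e,u)\mapsto ug(e)$. Integrating first in $u$ gives
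\[
\nu\{H>1\}=\frac2\alpha\int H(g)\,\dd m
\qquad\mbox{and}\qquad
\int(1-\cos\ip ax)\,\nu(\dd x)=\kappa\,\psi(a),
\]
where $\kappa=\int_\R(1-\cos u)|u|^{-1-\alpha}\dd u$ is finite because $0<\alpha<2$. Thus, for $b\in\R^d$, the symmetric measure $(1-\cos\ip bx)\,\nu(\dd x)$ is finite. By the identity $2\cos y\cos z=\cos(y+z)+\cos(y-z)$, its Fourier transform is
\[
\int\cos\ip ax\,(1-\cos\ip bx)\,\nu(\dd x)=\kappa\Big(\frac{\psi(a+b)+\psi(a-b)}2-\psi(a)\Big).
\]
Hence $\psi$ determines $\nu$ on the set $\{x:\cos\ip bx\ne1\}$. As $b$ runs over $\mathbb Q^d$, these sets cover $\R^d\setminus\{0\}$, which contains $\{H>1\}$ because $H(0)=0$. So $\psi$ determines $\nu\{H>1\}$.
\end{proof}

Uniqueness follows at once.

\begin{lemma}\label{lem:unique}
Let $w$ and $w'$ be bounded, non-negative and $\rho(F)$-measurable. If $\int w|\ip af|^\alpha\dd\mu=\int w'|\ip af|^\alpha\dd\mu$ for all $a\in\calA$, then $w=w'$ modulo $\mu$.
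\end{lemma}

\begin{proof}
Fix $t\in T$ and $A=\{f_I\in C\}\in\calC$, enlarging $I$ so that $t\in I$. Apply Lemma~\ref{lem:hom} to the measures $w\,\dd\mu$ and $w'\dd\mu$, with $g=f_I$ and $H(x)=|x_t|^\alpha\ind_C(x)$. It gives
\[
\int_Aw|f_t|^\alpha\,\dd\mu=\int_Aw'|f_t|^\alpha\,\dd\mu.
\]
Both sides are finite measures in $A$, so by \eqref{eq:cones} they agree on $\rho(F)$. Taking $A=\{w>w'\}$ and $A=\{w<w'\}$ shows that $f_t=0$ almost everywhere on $\{w\ne w'\}$. This holds for every $t$, and $F$ has full support.
\end{proof}

Existence will come from the following separation argument.

\begin{proposition}\label{prop:moment}
Suppose that $\varphi:\calA\to\R$ satisfies
\begin{equation}\label{eq:ineq}
\sum_jc_j\varphi(a_j)\le\int_Sh^+\,\dd\mu,\qquad\mbox{where } h=\sum_jc_j|\ip{a_j}f|^\alpha,
\end{equation}
for all finite families of $c_j\in\R$ and $a_j\in\calA$. Then there is a $\rho(F)$-measurable $w:S\to[0,1]$ such that $\varphi(a)=\int w|\ip af|^\alpha\dd\mu$ for all $a\in\calA$.
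\end{proposition}

\begin{proof}
Take a finite measure $P$ equivalent to $\mu$. The convex set
\[
W=\{w\in L^\infty(S,\rho(F),P):\ 0\le w\le1\}
\]
is weak$^*$ compact, by the Banach--Alaoglu theorem. For $v\in L^1(\mu)$, the functional $w\mapsto\int wv\,\dd\mu$ is weak$^*$ continuous, because on $\rho(F)$ the finite signed measure $v\,\dd\mu$ has a density with respect to $P$. Therefore the functions $a\mapsto\int w|\ip af|^\alpha\dd\mu$, $w\in W$, form a compact convex subset $K$ of $\R^\calA$ in the product topology.

If $\varphi\notin K$, the Hahn--Banach theorem separates $\varphi$ strictly from $K$ by a continuous linear functional, that is, by a finite linear combination of coordinates. So for some $c_j$ and $a_j$, with $h$ as in \eqref{eq:ineq},
\[
\sum_jc_j\varphi(a_j)>\int_Swh\,\dd\mu\qquad\mbox{for all }w\in W.
\]
But $\{h>0\}\in\calC$, so by \eqref{eq:cones} we may take $w=\ind_{\{h>0\}}$. This contradicts \eqref{eq:ineq}.
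\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:Xk} and \eqref{eq:sum} hold, then summing \eqref{eq:moment} over $k$ gives $\sum_k\psi_k=\psi_X$, which is \eqref{eq:dec}.

Conversely, assume \eqref{eq:dec}. We check \eqref{eq:ineq} for $\varphi=\psi_k$. Given the $c_j$'s and $a_j$'s, choose a finite $I\subset T$ containing the supports of all the $a_j$'s. Put $H(x)=\sum_jc_j|\ip{a_j}x|^\alpha$ on $\R^I$, so that $h=H(f_I)$. With $\Gamma_1,\dots,\Gamma_n$ as in \eqref{eq:spectral}, the measure $\Gamma=\Gamma_1+\cdots+\Gamma_n$ satisfies
\[
\int|\ip ax|^\alpha\,\Gamma(\dd x)=\psi_X(a)=\int_S|\ip a{f_I}|^\alpha\,\dd\mu,\qquad a\in\R^I.
\]
Lemma~\ref{lem:hom}, applied to $H^+$, therefore gives the last equality in
\[
\sum_jc_j\psi_k(a_j)=\int H\,\dd\Gamma_k\le\int H^+\,\dd\Gamma=\int_Sh^+\,\dd\mu .
\]
Proposition~\ref{prop:moment} now provides $\rho(F)$-measurable functions $w_k:S\to[0,1]$ such that $r_k=w_k^{1/\alpha}$ satisfies \eqref{eq:moment}, and hence \eqref{eq:Xk}. By Lemma~\ref{lem:unique}, no other non-negative $\rho(F)$-measurable choice exists, modulo $\mu$.

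Finally, let the $r_k$'s be any functions satisfying \eqref{eq:Xk} with $|r_k|$ measurable for $\rho(F)$, such as those just constructed. Summing \eqref{eq:moment} over $k$ shows that Lemma~\ref{lem:unique} applies to $w=\sum_k|r_k|^\alpha$ and $w'=1$. This gives \eqref{eq:sum}, and both (i) and (ii) are proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol69} E.~D. Bolker. A class of convex bodies. {\em Trans. Amer. Math. Soc.}, 145:323--345, 1969.

\bibitem{Har81} C.~D. Hardin, Jr. Isometries on subspaces of $L^p$. {\em Indiana Univ. Math. J.}, 30:449--465, 1981.

\bibitem{Har82} C.~D. Hardin, Jr. On the spectral representation of symmetric stable processes. {\em J. Multivariate Anal.}, 12:385--401, 1982.

\bibitem{KS16} Z.~Kabluchko and S.~Stoev. Stochastic integral representations and classification of sum- and max-infinitely divisible processes. {\em Bernoulli}, 22:107--142, 2016. arXiv:1207.4983.

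\bibitem{Kan73} M.~Kanter. The $L^p$ norm of sums of translates of a function. {\em Trans. Amer. Math. Soc.}, 179:35--47, 1973.

\bibitem{KN77} M.~G. Krein and A.~A. Nudel'man. {\em The Markov Moment Problem and Extremal Problems}. American Mathematical Society, Providence, 1977.

\bibitem{MSS14} I.~Molchanov, M.~Schmutz and K.~Stucki. Invariance properties of random vectors and stochastic processes based on the zonoid concept. {\em Bernoulli}, 20:1210--1233, 2014. arXiv:1203.6085.

\bibitem{PT02} V.~Pipiras and M.~S. Taqqu. The structure of self-similar stable mixed moving averages. {\em Ann. Probab.}, 30:898--932, 2002.

\bibitem{Res87} S.~I. Resnick. {\em Extreme Values, Regular Variation, and Point Processes}. Springer, New York, 1987.

\bibitem{Ros95} J.~Rosi\'nski. On the structure of stationary stable processes. {\em Ann. Probab.}, 23:1163--1187, 1995.

\bibitem{Ros06} J.~Rosi\'nski. Minimal integral representations of stable processes. {\em Probab. Math. Statist.}, 26:121--142, 2006.

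\bibitem{Ros18} J.~Rosi\'nski. Representations and isomorphism identities for infinitely divisible processes. {\em Ann. Probab.}, 46:3229--3274, 2018. arXiv:1607.07862.

\bibitem{Rud76} W.~Rudin. $L^p$-isometries and equimeasurability. {\em Indiana Univ. Math. J.}, 25:215--228, 1976.

\bibitem{Sam05} G.~Samorodnitsky. Null flows, positive flows and the structure of stationary symmetric stable processes. {\em Ann. Probab.}, 33:1782--1803, 2005.

\bibitem{ST} G.~Samorodnitsky and M.~S. Taqqu. {\em Stable Non-Gaussian Random Processes}. Chapman \& Hall, New York, 1994.

\bibitem{Sat99} K.~Sato. {\em L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{WS10} Y.~Wang and S.~A. Stoev. On the association of sum- and max-stable processes. {\em Statist. Probab. Lett.}, 80:480--488, 2010.

\bibitem{WSR} Y.~Wang, S.~A. Stoev and P.~Roy. Decomposability for stable processes. {\em Stochastic Process. Appl.}, 122:1093--1109, 2012. arXiv:1105.1765.

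\end{thebibliography}

\end{document}
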